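\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hm}{H^{\mathrm{m}}}
\newcommand{\Het}{H^{\mathrm{et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
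\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal continuation of theta operators]{Optimal analytic continuation of theta operators of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eischen and Mantovan showed, for certain weights, that a mod $p$ Maass--Shimura operator $\CD^\lambda$ on a unitary or symplectic Shimura variety becomes entire after multiplication by a power of the $\mu$-ordinary Hasse invariant. Their exponent is at least the order of the operator. We prove that the exponent can be bounded independently of all weights, and we find the best such bound: it is $(2r-1)(p-1)$ at a unitary place of rank $r$, and $r(p-1)$ at a symplectic one. More precisely, we give an explicit sufficient exponent for every pair of weights. It is the exact order of the pole under a bound on one entry of $\lambda$ at each place. For Hilbert--Siegel varieties and for signature $(r,r)$, we determine the exact order for all weights. We end with an application to Galois representations.
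\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The operator $q\frac{d}{dq}$ raises the weight of a mod $p$ modular form by $p+1$. In Katz's description \cite{Ka2}, it is a differential operator $\CD$ of weight $2$ over the ordinary locus, multiplied by the Hasse invariant to remove a simple pole. The $n$-th power of the Hasse invariant therefore removes the poles of $\CD^n$. Usually a much smaller power is enough. This is the source of the theta cycles of Tate and Jochnowitz \cite{Joc}, and of their use in the weight part of Serre's conjecture.

Let $X$ be the special fibre of a PEL Shimura variety of unitary type (A) or symplectic type (C) at an unramified prime $p$, with $p$ odd in case (C). For a dominant weight $\kappa$ and a symmetric weight $\lambda$, there is a Maass--Shimura operator $\CD^\lambda_\kappa:\omega^\kappa\to\omega^{\kappa+\lambda}$ of order $|\lambda|/2$ over the $\mu$-ordinary locus. Let $E$ be the $\mu$-ordinary Hasse invariant. Eischen and Mantovan \cite[Theorem I]{EM} extend $E^{|\lambda|/2}\CD^\lambda_\kappa$ to $X$ for the weights they call good. In general their precise statement needs further Hasse factors, and they note that it is not optimal \cite[\S5]{EM}. This paper studies the exponent that is really needed.

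At a place $\tau$ of signature $(a_\tau,b_\tau)$, put $r_\tau=\min(a_\tau,b_\tau)$. The weight $\lambda$ is given by a partition $l_{\tau,1}\ge\dots\ge l_{\tau,r_\tau}\ge0$ at each place, and $|\lambda|/2=\sum_{\tau,i}l_{\tau,i}$. Put $n_{\tau,i}=l_{\tau,i}-l_{\tau,i+1}$, and write $[c]\in\{0,\dots,p-1\}$ for the residue of $c\in\ZZ_{(p)}$. Each place with $r_\tau>0$ has a partial Hasse invariant $h_\tau$ with nonempty reduced divisor $Z_\tau$, and $\prod_\tau h_\tau$ divides $E$.

\begin{mainthm}[Theorem \ref{thm:cont}: Analytic continuation with bounded exponents]\label{I}
For all $\kappa$ and $\lambda$, the operator $\prod_\tau h_\tau^{d_\tau}\cdot\CD^\lambda_\kappa$ extends to $X$, where $d_\tau=d_\tau(\kappa,\lambda)$ is the explicit integer of Definition \ref{def:d}. It satisfies
\[
d_\tau\le [n_{\tau,1}]+2\sum_{i\ge2}[n_{\tau,i}]\le l_{\tau,1}+l_{\tau,2}
\quad\text{and}\quad
d_\tau\le d_\tau^{\max}:=\begin{cases}(2r_\tau-1)(p-1)&\text{in case (A)},\\ r_\tau(p-1)&\text{in case (C)}.\end{cases}
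\]
In particular, one fixed power of $E$ makes all Maass--Shimura operators entire.
\end{mainthm}

In case (A), $d_\tau$ is the maximum of $|m|+|m^*|+|j|$ over the $m,m^*,j\in\ZZ_{\ge0}^{r_\tau}$ that satisfy, for every $i$,
\begin{gather*}
m_1+\dots+m_i\le\kappa_{\tau,1}-\kappa_{\tau,i},\qquad m^*_1+\dots+m^*_i\le\kappa_{\tau^*,1}-\kappa_{\tau^*,i},\\
j_i+\max(m_i,m_i^*)\le[n_{\tau,i}],\\
j_i\le\Big[\kappa_{\tau,1}+\kappa_{\tau^*,1}-|m|-|m^*|-i+l_{\tau,i}+l_{\tau,i+1}-\sum_{i'>i}j_{i'}\Big].
\end{gather*}

To state the second result, let $\sigma$ denote Frobenius and put $s_\tau=\max(1,\min_i r_{\sigma^i\tau})$.

\begin{mainthm}[Theorem \ref{thm:opt}: Optimality]\label{II}
Along each irreducible component of $Z_\tau$, the order of the pole of $\CD^\lambda_\kappa$ has the following properties.
\begin{enumerate}
\item It equals $d_\tau(\kappa,\lambda)$, for every $\kappa$, if $l_{\tau',s_{\tau'}}<p$ at all places $\tau'$.
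\item In case (C), and in case (A) with signature $(r,r)$ everywhere, it is given by an explicit formula for all $\kappa$ and $\lambda$.
\item In case (A), if all $n_{\tau',i}$ are less than $p$, its maximum over $\kappa$ is $l_{\tau,1}+l_{\tau,2}$.
\item Its maximum over all $\kappa$ and $\lambda$ is $d_\tau^{\max}$.
\end{enumerate}
\end{mainthm}

\begin{rmk}
When the ordinary locus is nonempty, the condition in (1) concerns only the last entry of each partition. Some condition is necessary: the order is not $d_\tau$ for all $\lambda$, and in general it depends on the signature at other places (Remark \ref{rmk:fail}). For unitary data not covered by (2), and $\lambda$ outside the range of (1), we do not determine the order for each individual $\kappa$.
\end{rmk}

\subsection{Main ideas and relationship with earlier work}
When the ordinary locus is nonempty, the exponent $|\lambda|/2$ was obtained for all weights in \cite{EFGMM}. De Shalit and Goren \cite{dSG} continued an operator of order one on scalar forms at an inert prime. Ortiz \cite{Ort} has constructed theta operators of order one for all weights on Shimura varieties of Hodge type, and we claim no novelty in order one. He also constructs entire operators of higher order between linked weights, from maps of Verma modules.

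A smaller exponent than $|\lambda|/2$ was known for particular operators. On scalar Siegel modular forms, the determinantal operators of B\"ocherer and Nagaoka need only one Hasse invariant \cite{BN1,BN2,BKT}. Yamauchi \cite{Yam} treats the determinant for vector weights in genus two. We do not know of an earlier uniform bound, or a formula for general $\lambda$, in higher rank.

The proof has three steps. First, the $\mu$-ordinary complement to the Hodge filtration degenerates along $Z_\tau$ in the direction of a single root. The polar part of $\CD^\lambda_\kappa$ is therefore given by the action of one root subgroup on one vector of a generalized Verma module. Second, we compute this action in closed form. Third, we show that the leading coefficient is nonzero as an operator. This is not automatic in order at least $p$, because the $p$-th power of a vector field is again a vector field. We control the resulting relations with Katz's formula for the $p$-curvature.

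Several tools come from earlier work. The action of the Lie algebra on the bundle of frames is that of Graham, van Hoften and Howe \cite{GvHH}. The link with Verma modules in characteristic $p$ is developed in \cite{Ort}. The operator $L$ in Lemma \ref{lem:scalar} is a component of the Bessel operator of \cite{FK}, and the coefficients $C_j$ are relatives of the generalized Pochhammer symbols found there. The sections $h_\tau$ are built in the same way as the refined Hasse invariants of Bijakowski \cite{Bij}. Reducedness of the $\mu$-ordinary Hasse divisor, for suitable signatures, is due to Hernandez \cite{Her}.

\subsection{Structure of the paper}
Sections \ref{sec:back} and \ref{sec:diff} describe automorphic forms and Maass--Shimura operators in terms of frames. Section \ref{sec:split} studies the splitting of the Hodge filtration in codimension one. Theorem \ref{I} is proved in Section \ref{sec:cont} and Theorem \ref{II} in Section \ref{sec:opt}. Section \ref{sec:gal} gives the application to Galois representations.

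\section{Background and setup}\label{sec:back}

\subsection{Shimura varieties and de Rham cohomology}
Fix a PEL datum of type (A) or (C), unramified at $p$, and a neat level hyperspecial at $p$, as in \cite[\S2.1]{EM}. In case (C) assume $p\neq2$. Let $X$ be the special fibre over $\FF=\overline{\FF}_p$. It is smooth and quasi-projective. Let $F$ be the centre of the simple algebra of the datum. Frobenius $\sigma$ and complex conjugation $*$ act on $\T=\Hom(\CO_F,\FF)$. Fix a set $\Sigma$ of representatives for $\T$ modulo $*$. We call its elements places.

By Morita equivalence, the first de Rham cohomology of the universal abelian scheme gives a vector bundle $H=\bigoplus_{\tau\in\T}H_\tau$, with Hodge subbundle $\omega=\bigoplus\omega_\tau$ and integrable connection $\nabla$. The polarization gives a horizontal perfect alternating pairing, for which $\omega$ is Lagrangian and $H_{\tau^*}$ is dual to $H_\tau$. Let $a_\tau$ and $b_\tau=a_{\tau^*}$ be the ranks of $\omega_\tau$ and $H_\tau/\omega_\tau$. Define $r_\tau$ and $s_\tau$ as in the introduction.

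Frobenius $\Fr:H_\tau^{(p)}\to H_{\sigma\tau}$ and Verschiebung $\Ve:H_{\sigma\tau}\to H_\tau^{(p)}$ are horizontal and adjoint to each other. They satisfy $\ker\Fr=\im\Ve=\omega^{(p)}$ and $\ker\Ve=\im\Fr$. We use two standard facts.
\begin{itemize}
\item The Kodaira--Spencer map $\KS$ is an isomorphism from $T_X$ onto $\bigoplus_{\tau\in\Sigma}\Hom(\omega_\tau,H_\tau/\omega_\tau)$ in case (A), and onto the subbundle of symmetric maps in case (C) \cite[\S2.3.5]{Lan}.
\item For a vector field $\partial$, and with a universal sign, we have \cite[Theorem 3.2]{Ka1}
\begin{equation}\label{eq:katz}
\nabla_\partial^p-\nabla_{\partial^p}=\pm\,\Fr\circ\KS(\partial)^{(p)}\circ\Ve .
\end{equation}
\end{itemize}

\subsection{Frames, weights, and automorphic forms}
We often drop the index $\tau$ when working at one place. A \emph{frame} $\eps$ consists, for each $\tau\in\Sigma$, of a basis $u_1,\dots,u_a,u_{\bar1},\dots,u_{\bar b}$ of $H_\tau$ whose first $a$ vectors span $\omega_\tau$. In case (C) the basis is required to be symplectic, with $u_i$ paired with $u_{\bar i}$.

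Let $G=\prod_{\tau\in\Sigma}G_\tau$, where $G_\tau=\GL_{a+b}$ in case (A) and $G_\tau=\Sp_{2a}$ in case (C). Let $P$ and $J$ be the block upper triangular and block diagonal subgroups. Frames form a $P$-torsor $\CP\to X$. Let $B\subset P$ be the Borel subgroup of $G$ that fixes the flag given by the ordering $u_a,\dots,u_1,u_{\bar1},\dots,u_{\bar b}$.

A \emph{weight} is a family of integers $\kappa=(\kappa_{\tau,1}\ge\dots\ge\kappa_{\tau,a_\tau})_{\tau\in\T}$. It defines a character of $B$. On an element of $B\cap G_\tau$ with diagonal entries $t_i,t_{\bar j}$, this character is $\prod t_i^{-\kappa_{\tau,i}}\prod t_{\bar j}^{\kappa_{\tau^*,j}}$ in case (A), and $\prod t_i^{-\kappa_{\tau,i}}$ in case (C). The automorphic sheaf $\omega^\kappa$ is the sheaf of functions $f$ on $\CP$ with
\[
f(\eps g)=\kappa(g)f(\eps)\qquad(g\in B).
\]
This is the tensor product of the Schur (dual Weyl) modules of the $\omega_\tau$. The projection $\omega^\kappa\otimes\omega^{\kappa'}\to\omega^{\kappa+\kappa'}$ is the product of functions.

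A \emph{symmetric} weight $\lambda$ is given by partitions $l_\tau=l_{\tau^*}=(l_{\tau,1},\dots,l_{\tau,r_\tau})$, extended by zeros. We have $\lambda_\tau=l_\tau$ in case (A) and $\lambda_\tau=2l_\tau$ in case (C). As before, $n_{\tau,i}=l_{\tau,i}-l_{\tau,i+1}$.

\subsection{The $\mu$-ordinary locus}\label{sec:mu}
The $\mu$-ordinary locus $S$ is open and dense, and is the nonvanishing locus of $E$ \cite{GN}. By \cite{Moo}, at each closed point of $S$ there are bases $(y_{\tau,i})_i$ of the spaces $H_\tau$, compatible with the slope filtration, such that
\[
\Fr y_{\tau,i}^{(p)}=y_{\sigma\tau,i}\quad(i\le b_\tau),\qquad \Ve y_{\sigma\tau,i}=y_{\tau,i}^{(p)}\quad(i>b_\tau).
\]
The vectors $y_{\tau,i}$ with $i\le b_\tau$ span a step of the slope filtration. These spaces form a horizontal complement $U_\tau$ to $\omega_\tau$ over $S$, which is the reduction of the complement in \cite[Proposition 5.2.1]{EM1}. The slope filtration is self-dual, so $U_{\tau^*}$ is the annihilator of $U_\tau$.

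\section{Differential operators on the bundle of frames}\label{sec:diff}

\subsection{Algebraic differential operators}
Let $\fg$ and $\fp$ be the Lie algebras of $G$ and $P$. Define a $\fg$-valued $1$-form $\vartheta$ on $\CP$ by $\nabla\eps=\eps\vartheta$. Since $\KS$ is an isomorphism, $\vartheta$ trivializes the tangent bundle of $\CP$. We identify $Y\in\fg$ with the vector field on which $\vartheta$ takes the value $Y$. Integrability of $\nabla$ says that this respects brackets. Together with the action $(gf)(\eps)=f(\eps g)$, it makes the functions on $\CP$ a $(\fg,P)$-module; compare \cite{GvHH}.

Let $\fu\subset\fg$ be the lower left block, an abelian subalgebra. Write $\ee$ for matrix units. At each place put $x_{ij}=\ee_{\bar ji}$ in case (A), and $x_{ij}=x_{ji}=\frac12(\ee_{\bar ji}+\ee_{\bar ij})$ in case (C). Then $R=\Sym\fu$ is a polynomial ring in the \emph{variables} $x_{\tau,ij}$. A point of $\Spec R$ is a family of matrices $(T_\tau)_{\tau\in\Sigma}$, symmetric in case (C). Let $\Delta_{\tau,i}$ be the leading principal $i\times i$ minor of the matrix of variables at $\tau$, and put
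\[
\Delta^\lambda=\prod_{\tau\in\Sigma}\prod_i\Delta_{\tau,i}^{n_{\tau,i}}.
\]
This is a $(B\cap J)$-eigenvector of weight $\lambda$.

Let $V$ be the Weyl module of $J$ with highest weight vector $v$ of weight $\kappa$, viewed as a $P$-module. Form the $(\fg,P)$-module
\[
M=U(\fg)\otimes_{U(\fp)}V=R\otimes V .
\]
By the universal property of Weyl modules \cite[II.2.13]{Jan}, a local section $f$ of $\omega^\kappa$ defines a $(\fg,P)$-map from $M$ to functions on $\CP$ that sends $v$ to $f$. We write it $w\mapsto wf$. Thus
\begin{equation}\label{eq:equiv}
(wf)(\eps g)=((gw)f)(\eps)\qquad(g\in P).
\end{equation}

A frame $\eps$ identifies $\fg$ with the skew-adjoint endomorphisms of $H$ that preserve each $H_\tau$. For $x\in\fu$ we have $\nabla_x^2\eps=0$. So \eqref{eq:katz} shows that the $p$-th power of the vector field $x$ has, at $\eps$, the value
\begin{equation}\label{eq:psi}
\psi(x)=\psi_\eps(x)=\pm\,\Fr\circ x^{(p)}\circ\Ve\in\fg .
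\end{equation}

\subsection{Maass--Shimura operators}
Let $\CE\subset\CP|_S$ be the $J$-torsor of frames in which the $u_{\bar j}$ span $U_\tau$ at every place. As $U$ is horizontal, the upper right block of $\vartheta$ vanishes on $\CE$. By a dimension count, the vector fields in $\fu$ are tangent to $\CE$. The diagonal blocks of $\vartheta|_\CE$ give the connection on $\omega\cong H/U$, and the lower left block gives $\KS$. Hence the $x_{ij}$ are the horizontal vector fields dual to the frame. The components of an iterated covariant derivative are obtained by applying monomials in them.

The operator $\CD^\lambda_\kappa$ of \cite[\S3.4]{EM} is such an iterated derivative, followed by the projections to $\omega^\kappa\otimes\omega^\lambda$ and then to $\omega^{\kappa+\lambda}$. The first projection is the pairing with a highest weight vector of weight $\lambda$ in $\Sym\fu$. In characteristic zero this vector is unique up to a scalar \cite[Theorem 12.7]{Shi}. We normalize it to be the primitive vector $\Delta^\lambda$; any other integral normalization gives a constant multiple. So $\CD^\lambda_\kappa f$ is the section of $\omega^{\kappa+\lambda}$ determined by
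\begin{equation}\label{eq:MS}
(\CD^\lambda_\kappa f)|_\CE=(\Delta^\lambda f)|_\CE .
\end{equation}

\section{The Hodge--de Rham splitting in codimension one}\label{sec:split}

\subsection{Partial Hasse invariants}

\begin{lem}\label{lem:trans}
Let $Z\subset X$ be a prime divisor, and let $W$ be a horizontal subbundle of $H_\tau|_Z$ over a smooth open subset of $Z$. Suppose that $\omega_\tau\to H_\tau/W$ is neither injective nor surjective at a general point $z\in Z$. Then its kernel and cokernel at $z$ are lines. In particular, $W$ has rank $b_\tau$.
\end{lem}

\begin{proof}
Let $K$ and $C$ be the kernel and cokernel. They are vector bundles near $z$ on $Z$. Derivatives along $Z$ of sections of $K=\omega_\tau\cap W$ lie in $W$. So the map $T_zX\to\Hom(K_z,C_z)$ induced by $\KS$ kills $T_zZ$, and has rank at most $1$. In case (A) this map is surjective. In case (C) its image consists of the restrictions to $K_z\times C_z^\vee$ of all symmetric forms on $\omega_{\tau,z}$. In both cases its rank is at least $\max(\dim K_z,\dim C_z)$.
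\end{proof}

Let $\tau\in\T$ with $r_\tau>0$. Let $c\ge1$ be minimal with $a_{\sigma^{-c}\tau}=a_\tau$, and put $\tau_i=\sigma^{i-c}\tau$. Define $W_i\subset H_{\tau_i}$ for $1\le i\le c$ by
\[
W_1=\ker\Ve,\qquad W_{i+1}=\begin{cases}\Fr(W_i^{(p)})&\text{if }a_{\tau_i}<a_\tau,\\ \Ve^{-1}(W_i^{(p)})&\text{if }a_{\tau_i}>a_\tau.\end{cases}
\]
At each step we remove the locus where $\omega_{\tau_i}\to H_{\tau_i}/W_i$ does not have maximal rank. By induction, $W_i$ is a horizontal subbundle of rank $b_\tau$. Since $b_\tau\ne b_{\tau_i}$ for $1\le i<c$, Lemma \ref{lem:trans} shows that the removed locus contains no divisor. At a point of $S$, the space $W_i$ is spanned by the first $b_\tau$ basis vectors of \S\ref{sec:mu}, and the rank is maximal.

Thus $W_c$ extends $U_\tau$ to an open set $X^\circ\supset S$ whose complement has codimension at least $2$. We take $X^\circ$ independent of $\tau$ and keep the name $U_\tau$. If $r_\tau=0$, then $U_\tau$ is $0$ or $H_\tau$.

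The maps $\Fr$ and $\Ve$ give isomorphisms $\det H_{\tau_{i+1}}\cong(\det H_{\tau_i})^p$. In the first case above $W_{i+1}\cong W_i^{(p)}$, and in the second $H_{\tau_{i+1}}/W_{i+1}\cong(H_{\tau_i}/W_i)^{(p)}$. Since $H_{\tau_1}/W_1\cong\omega_{\tau_0}^{(p)}$, we get $\det(H_\tau/U_\tau)\cong(\det\omega_{\tau_0})^{p^c}$. As $X$ is smooth, the determinant of $\omega_\tau\to H_\tau/U_\tau$ extends to a section
\[
h_\tau\in H^0\big(X,(\det\omega_{\sigma^{-c}\tau})^{p^c}\otimes(\det\omega_\tau)^{-1}\big).
\]
Let $\kappa(h_\tau)$ be its weight and $Z_\tau$ its divisor. Then $Z_\tau=Z_{\tau^*}$, and $Z_\tau$ does not meet $S$. When $c=1$, the section $h_\tau$ is the determinant of $\Ve$ on $\omega_\tau$.

\subsection{Local structure along the divisors}
Let $Z$ be an irreducible component of $Z_\tau$, with $\tau\in\Sigma$, and let $z\in Z$ be a general closed point. By Lemma \ref{lem:trans}, $U_\tau\cap\omega_\tau$ is a line at $z$. Given a frame, put $\omega_-=\langle u_2,\dots,u_a\rangle$ and $\omega_+=\omega_\tau+\langle u_{\bar1}\rangle$ inside $H_\tau$. The frames at $z$ with $U_\tau\cap\omega_-=0$ and $U_\tau+\omega_+=H_\tau$ form a dense open subset $\Omega_z$ of $\CP_z$.

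\begin{lem}\label{lem:frame}
Let $\eps$ be a frame near $z$ with $\eps(z)\in\Omega_z$. After changing $\eps$ by a function with values in $B\cap G_\tau$, we have
\begin{equation}\label{eq:adapted}
U_\tau=\langle u_1+\phi u_{\bar1},\,u_{\bar2},\dots,u_{\bar b}\rangle
\end{equation}
for a function $\phi$ with $\phi(z)=0$. If this already holds at $z$, we may leave $\eps(z)$ unchanged.
\end{lem}

\begin{proof}
Replace each $u_{\bar j}$, $j\ge2$, by a section of $U_\tau$ congruent to it modulo $\omega_+$. Choose a complement of $\omega_-$ in $\omega_+$ that contains the line bundle $U_\tau\cap\omega_+$. In case (C), take the orthogonal complement of the $u_j,u_{\bar j}$ with $j\ge2$. Replace $u_1$ and $u_{\bar1}$ by their projections to this complement. At $z$ the line $U_\tau\cap\omega_+$ lies in $\omega_\tau$, so it has a generator $u_1+\phi u_{\bar1}$ with $\phi(z)=0$. In the situation of the last assertion, all changes can be chosen trivial at $z$.
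\end{proof}

\begin{prop}\label{prop:div}
The divisors $Z_\tau$, for $\tau\in\Sigma$ with $r_\tau>0$, are reduced and nonempty, and no two have a common component. Hence $\prod_\tau h_\tau$ divides $E$.
\end{prop}

\begin{proof}
In \eqref{eq:adapted}, $h_\tau$ is a unit times $\phi$. The form $\nabla(u_1+\phi u_{\bar1})$ takes values in $U_\tau$. Its coefficient of $u_{\bar1}$ at $z$ gives $d\phi=-\eps^*\vartheta_{\tau,\bar11}$ at $z$. Since $\KS$ is an isomorphism, this covector is nonzero, and such covectors for different places are independent. So $Z_\tau$ is reduced, and the conormal line of $Z$ determines $\tau$.

For nonemptiness, start with $(H,\Fr,\Ve)$ at a point of $S$. Choose an isometry $g\in G_\tau(\FF)$ with $g\omega_\tau\cap U_\tau\ne0$; in case (A), take the transposition of $y_{\tau,b_\tau}$ and $y_{\tau,b_\tau+1}$. Replace $\Fr$ by $\Fr\circ(g^{-1})^{(p)}$ and $\Ve$ by $g^{(p)}\circ\Ve$. This replaces $\omega$ by $g\omega$. The element $g$ preserves $W_i$ for $i<c$. This needs checking only if $\tau_i=\tau^*$, and then $W_i$ is the annihilator of $y_{\tau,1},\dots,y_{\tau,a_\tau}$, with $a_\tau\neq b_\tau$. So the spaces $W_i$ and the rank conditions are unchanged, and $h_\tau$ vanishes for the new structure. This structure occurs at a point of $X$, because all Ekedahl--Oort strata are nonempty \cite{VW}.
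\end{proof}

We call a frame, near $z$ or at $z$, \emph{adapted} if it satisfies \eqref{eq:adapted} and the $u_{\bar j}$ span $U_{\tau'}$ at all places $\tau'\ne\tau$. By Proposition \ref{prop:div}, $U_{\tau'}$ is a complement to $\omega_{\tau'}$ near $z$. So in Lemma \ref{lem:frame} a $B$-valued function makes $\eps$ adapted, and every adapted frame at $z$ extends to an adapted frame near $z$.

There is a decomposition $H_z=\Hm\oplus H^0\oplus\Het$, where $\Ve$ is bijective on $\Hm$, $\Fr$ is bijective on $\Het$, and both are nilpotent on $H^0$. The spaces $\Hm$ and $\Het$ are isotropic, dual to each other, and orthogonal to $H^0$. We have $\Hm\subset\omega_z\subset\Hm\oplus H^0$.

\begin{lem}\label{lem:rank}
We have $\Het\subset U_z\subset H^0\oplus\Het$. For all $\tau'\in\T$, the spaces $\Hm_{\tau'}$ and $\Het_{\tau'}$ have dimension at least $s_{\tau'}-1$.
\end{lem}

\begin{proof}
The inclusions hold for $W_1$ and pass from $W_i$ to $W_{i+1}$. Let $e$ be the rank of $\Ve^i$ on $H_{\tau'}$ at $z$. The rank of $\Ve^{i+1}$ on $H_{\sigma\tau'}$ equals that of $\omega_{\tau'}\to H_{\tau'}/\ker\Ve^i$. Since $\ker\Ve^i$ is horizontal on an open subset of $Z$, Lemma \ref{lem:trans} shows that this rank is at least $\min(e,a_{\tau'}-1)$. By induction, $\dim\Hm_{\tau'}\ge\min_ia_{\sigma^i\tau'}-1$. The bound for $\Het$ follows by duality.
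\end{proof}

\section{Analytic continuation of the mod $p$ differential operators}\label{sec:cont}

Fix $\tau\in\Sigma$ with $r=r_\tau>0$, and drop it from the notation. Put
\[
(\eta,k_\tau)=(1,\kappa_{\tau,1}+\kappa_{\tau^*,1})\ \text{ in case (A)},\qquad(\eta,k_\tau)=(\tfrac12,\kappa_{\tau,1})\ \text{ in case (C)}.
\]
Let $\partial_{ij}=\partial/\partial x_{ij}$, multiplied by $\eta$ if $i\ne j$. Let $\Delta_i'=\partial_{11}\Delta_i$, the principal minor on the indices $2,\dots,i$. Write $c^{\underline{e}}=c(c-1)\cdots(c-e+1)$ and $j_{>i}=j_{i+1}+\dots+j_r$. For $j\in\ZZ^r$ with $0\le j_i\le n_i$, define
\begin{gather*}
\gamma_i(k)=k-1-\eta(i-1)+l_i+l_{i+1},\qquad C_j(k)=\prod_{i=1}^r\binom{n_i}{j_i}\big(\gamma_i(k)-j_{>i}\big)^{\underline{j_i}},\\
Q_e(k)=\sum_{|j|=e}C_j(k)\prod_{i=1}^r\Delta_i^{n_i-j_i}(\Delta_i')^{j_i}.
\end{gather*}

In case (A), let $\bm$ denote a pair of multi-indices $m=(m_2,\dots,m_r)$ and $m^*=(m^*_2,\dots,m^*_r)$. In case (C), let $\bm=m$, and omit everything involving $m^*$. Put $|\bm|=|m|+|m^*|$ and $\partial^{\bm}=\prod_i\partial_{i1}^{m_i}\partial_{1i}^{m_i^*}$. Call $\bm$ \emph{bounded} if, for all $i$,
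\[
m_2+\dots+m_i\le\kappa_{\tau,1}-\kappa_{\tau,i},\qquad m^*_2+\dots+m^*_i\le\kappa_{\tau^*,1}-\kappa_{\tau^*,i}.
\]

\begin{defi}\label{def:d}
Let $d_\tau(\kappa,\lambda)$ be the largest value of $|\bm|+e$ for which $\bm$ is bounded and the polynomial $\partial^{\bm}Q_e(k_\tau-|\bm|)$ is nonzero modulo $p$.
\end{defi}

\begin{thm}\label{thm:cont}
For every weight $\kappa$ and symmetric weight $\lambda$, there is a differential operator over $X$,
\[
\Theta^\lambda_\kappa:\omega^\kappa\to\omega^{\kappa+\lambda+\sum_\tau d_\tau\kappa(h_\tau)},\qquad\text{with}\quad\Theta^\lambda_\kappa|_S=\prod_\tau h_\tau^{d_\tau}\cdot\CD^\lambda_\kappa .
\]
Here $\tau$ runs over the places with $r_\tau>0$, and $d_\tau=d_\tau(\kappa,\lambda)$. These integers satisfy the bounds of Theorem \ref{I}.
\end{thm}

The proof follows two computations in $M$.

\subsection{The action of a root subgroup}
Let $g(t)=1+t\ee_{1\bar1}\in P\cap G_\tau$, and define $w_i\in M$ by
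\begin{equation}\label{eq:wi}
g(t)(\Delta^\lambda\otimes v)=\sum_it^iw_i .
\end{equation}
The module $M$ and the vector $\Delta^\lambda\otimes v$ are tensor products over the places, and $g(t)$ acts on one factor. In this subsection and the next we omit the other factors.

\begin{prop}\label{prop:root}
There are linearly independent vectors $v_{\bm}\in V$, indexed by the bounded $\bm$, such that
\[
g(t)(\Delta^\lambda\otimes v)=\sum_{\bm,e}(-1)^et^{|\bm|+e}\,\partial^{\bm}Q_e(k_\tau-|\bm|)\otimes v_{\bm}.
\]
In particular, the degree of \eqref{eq:wi} in $t$ is $d_\tau(\kappa,\lambda)$.
\end{prop}

Everything here is defined over $\ZZ_{(p)}$, so we may prove the identity over $\QQ$. Let $\xi_{ij}$ be formal variables, symmetric in case (C). Put $\Xi=\sum_{i,j}\xi_{ij}x_{ij}$ and
\[
\Xi_t=\sum_{i,j}\Big(\xi_{ij}-\frac{t\,\xi_{i1}\xi_{1j}}{1+t\xi_{11}}\Big)x_{ij}.
\]
Define an operator $\Phi_k(t)$ on polynomials by $\Phi_k(t)\exp\Xi=(1+t\xi_{11})^{-k}\exp\Xi_t$.

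Let $Y$ be the lower left block of $\Xi$, and let $A$ be the upper right block of $g(t)$. Then
\[
\begin{pmatrix}1&A\\0&1\end{pmatrix}\begin{pmatrix}1&0\\Y&1\end{pmatrix}=\begin{pmatrix}1&0\\Y(1+AY)^{-1}&1\end{pmatrix}\begin{pmatrix}1+AY&A\\0&(1+YA)^{-1}\end{pmatrix}.
\]
The first factor on the right is $\exp\Xi_t$. The Levi part of the second is $g'g''$, where $g''$ is diagonal and multiplies $v$ by $(1+t\xi_{11})^{-k_\tau}$, and
\[
g'=1+t\sum_{i\ge2}\xi_{i1}\ee_{1i}-t\sum_{j\ge2}\xi_{1j}\ee_{\bar j\bar1}.
\]
Write $g'v=\sum_{\bm}t^{|\bm|}\xi^{\bm}v_{\bm}$ with $\xi^{\bm}=\prod\xi_{i1}^{m_i}\prod\xi_{1j}^{m_j^*}$. For the moment the multi-indices are arbitrary and may have entries beyond $r$. The derivations $\partial_{i1}$ and $\partial_{1j}$ multiply $\exp\Xi_t$ by $\xi_{i1}/(1+t\xi_{11})$ and $\xi_{1j}/(1+t\xi_{11})$. Therefore, for every polynomial $Q$,
\begin{equation}\label{eq:vector}
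g(t)(Q\otimes v)=\sum_{\bm}t^{|\bm|}\,\partial^{\bm}\big(\Phi_{k_\tau-|\bm|}(t)Q\big)\otimes v_{\bm}.
\end{equation}

Let $B'\subset B\cap J$ be the subgroup that fixes $u_1,u_{\bar1}$ and preserves the span of the other basis vectors. It commutes with $g(t)$. Call the subspace of $\Spec R$ where $x_{ii}=1$ for $i\ge2$, and $x_{ij}=0$ for distinct $i,j\ge2$, the \emph{slice}. By Gaussian elimination, its $B'$-translates are dense, in characteristic $0$ and in characteristic $p$. So a $B'$-eigenvector in $M$ that vanishes on the slice is zero. On the slice,
\[
\Delta_i'=1,\qquad\Delta_i=x_{11}-q_2-\dots-q_i,\qquad\text{where }q_i=x_{1i}x_{i1}.
\]
We may use $\Delta_1,\dots,\Delta_r$ as coordinates in place of $x_{11},q_2,\dots,q_r$. With $\delta_i=\partial/\partial\Delta_i$, we then have
\begin{equation}\label{eq:delta}
\partial_{11}=\delta_1+\dots+\delta_r,\qquad\partial_{q_i}=-(\delta_i+\dots+\delta_r).
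\end{equation}

\begin{lem}\label{lem:scalar}
We have $\Phi_k(t)\Delta^\lambda=\sum_e(-t)^eQ_e(k)$.
\end{lem}

\begin{proof}
By \eqref{eq:vector}, $\Phi_k(t)$ is the action of $g(t)$ for a scalar weight. So it commutes with $B'$ and has the form $\exp(-tL)$. Differentiating its definition gives
\[
L=(k+\mathsf N)\partial_{11}+\sum_{i,j\ge2}x_{ij}\partial_{i1}\partial_{1j},
\]
where $\mathsf N$ is the Euler operator in the variables of the first row and column. The minors $\Delta_i$ and $\Delta_i'$ are $B'$-eigenvectors with the same character, so it suffices to check the identity on the slice. There, on polynomials in $x_{11}$ and the $q_i$,
\begin{align*}
L&=\Big(k+x_{11}\partial_{11}+2\sum_{i\ge2}q_i\partial_{q_i}\Big)\partial_{11}+\sum_{i\ge2}(q_i\partial_{q_i}+\eta)\partial_{q_i}\\
&=\sum_{i=1}^r\Big(k-\eta(i-1)+\Delta_i\delta_i+2\sum_{i'>i}\Delta_{i'}\delta_{i'}\Big)\delta_i ,
\end{align*}
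by \eqref{eq:delta} and $q_i=\Delta_{i-1}-\Delta_i$. Write $\Delta^{n-j}=\prod\Delta_i^{n_i-j_i}$, and let $1_i$ be the $i$-th unit vector. Then
\[
L\Delta^{n-j}=\sum_i(n_i-j_i)(\gamma_i-j_i-2j_{>i})\Delta^{n-j-1_i}.
\]
We must show that $LQ_{e-1}=eQ_e$. Treat $k$ as an indeterminate. Fix $j$ with $|j|=e$, and put $\beta_i=\gamma_i-j_i-j_{>i}+1$ and $\Pi_i=\prod_{i'<i}(1+j_{i'}/\beta_{i'})$. The coefficient of $\Delta^{n-j}$ in $LQ_{e-1}$ is
\begin{align*}
\sum_{i:\,j_i>0}C_{j-1_i}(n_i-j_i+1)(\beta_i-j_{>i})&=C_j\sum_i\frac{j_i(\beta_i-j_{>i})}{\beta_i}\Pi_i\\
&=C_j\sum_i\big(j_{>i-1}\Pi_i-j_{>i}\Pi_{i+1}\big)=eC_j.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
Combine \eqref{eq:vector} with Lemma \ref{lem:scalar}. A multi-index with a nonzero entry beyond $r$ kills $Q_e$. The vectors $v_{\bm}$ have distinct weights. It remains to show that $v_{\bm}$ is nonzero modulo $p$ exactly when $\bm$ is bounded.

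We may treat each general linear factor of $J$ separately; take $\GL_a$. Up to a power of the determinant, its integral Weyl module is generated by
\[
v=\bigotimes_{i<a}(y_1\wedge\dots\wedge y_i)^{\otimes(\kappa_i-\kappa_{i+1})}
\]
inside a tensor product of exterior powers, where $(y_i)$ is the basis dual to $(u_i)$. The element $g'$ sends $y_1$ to $y_1-t\sum_{i\ge2}\xi_{i1}y_i$ and fixes the other $y_i$. So $v_m$ is a signed sum of distinct basis tensors. They correspond to the ways of choosing, for each $i$, exactly $m_i$ tensor factors of exterior degree less than $i$, with no factor chosen twice. There are $\kappa_1-\kappa_i$ factors of degree less than $i$. Hence a choice exists exactly when $m$ is bounded.
\end{proof}

\subsection{A combinatorial formula}
Put $\hat m_1=0$. For $i\ge2$, put $\hat m_i=\max(m_i,m_i^*)$ in case (A) and $\hat m_i=\lceil m_i/2\rceil$ in case (C).

\begin{prop}\label{prop:formula}
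The integer $d_\tau(\kappa,\lambda)$ is at most the maximum of $|\bm|+|j|$, taken over the bounded $\bm$ and the $j\in\ZZ_{\ge0}^r$ with
\begin{equation}\label{eq:cond}
j_i+\hat m_i\le[n_i],\qquad j_i\le\big[\gamma_i(k_\tau-|\bm|)-j_{>i}\big]\qquad(1\le i\le r).
\end{equation}
Equality holds in case (A). It holds in case (C) if $\kappa_\tau$ is scalar or $[n_2]+\dots+[n_r]<p/2$.
\end{prop}

\begin{proof}
Each $w_i$ is a $B'$-eigenvector, so we may work on the slice. Fix integers $e$ and $e'$, and let $Q=Q_e(k_\tau-e')$ modulo $p$. Note that $c^{\underline{j}}\not\equiv0$ if and only if $j\le[c]$. By Lucas's theorem, $C_j\not\equiv0$ if and only if $j_i\le[n_i]$ and $j_i\le[\gamma_i-j_{>i}]$ for all $i$.

The operators $\partial^{\bm}$ and $\partial_q^\nu$ send distinct monomials to multiples of distinct monomials. We have $\partial_q^{\hat m}q^N\ne0$ if and only if $[N_i]\ge\hat m_i$ for all $i$. In case (A) this is equivalent to $\partial^{\bm}q^N\ne0$. In case (C) the latter means $[2N_i]\ge m_i$ for all $i$. This implies $[N_i]\ge\hat m_i$, and the converse holds if $\bm=0$ or all $[N_i]<p/2$. The monomials of $Q$ satisfy $[N_i]\le[n_2]+\dots+[n_r]$. So $\partial^{\bm}Q\ne0$ implies $\partial_q^{\hat m}Q\ne0$, and the converse holds in the stated cases.

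Let $\mathcal M$ be the set of $\nu=(\nu_2,\dots,\nu_r)$ with $\nu\ge\hat m$ for some bounded $\bm$ with $|\bm|=e'$. Moving a unit of $m$ or $m^*$ to a larger index preserves boundedness. Hence $\mathcal M$ is stable under moving a unit to a larger index. The substitution \eqref{eq:delta} is triangular, so the $\partial_q^\nu$ and the $\delta^\nu$, for $\nu\in\mathcal M$, span the same space of operators. Finally, $\delta^\nu Q\ne0$ if and only if some $j$ with $|j|=e$ and $C_j\not\equiv0$ has $\nu_i\le[n_i]-j_i$ for all $i\ge2$. These are the conditions \eqref{eq:cond}.
\end{proof}

\begin{rmk}
For modular forms of weight $k$, the exponent for $\CD^n$ is $\min([n],[k+n-1])$. For the determinant operator on Siegel forms of scalar weight $k$ and genus $r$, it is $\min(1,[k-\frac{r-1}2])$.

In case (A), suppose that $\kappa_{\tau,r}+\kappa_{\tau^*,r}\ge r$ and $p>k_\tau+2l_1$. Then the second condition in \eqref{eq:cond} follows from the first. So $d_\tau$ is the maximum of $l_1+\sum_i\min(m_i,m_i^*)$ over the bounded $\bm$ with $\hat m_i\le n_i$, which is
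\[
l_1+\min_{1\le i\le r}\big(l_{i+1}+\min(\kappa_{\tau,1}-\kappa_{\tau,i},\ \kappa_{\tau^*,1}-\kappa_{\tau^*,i})\big).
\]
\end{rmk}

\subsection{Proof of Theorem \ref{thm:cont}}
Let $f$ be a local section of $\omega^\kappa$. Since $X$ is smooth, it suffices to bound the poles of $\CD^\lambda_\kappa f$ in codimension one. On $X^\circ\smallsetminus\bigcup Z_\tau$ the torsor $\CE$ extends, and \eqref{eq:MS} shows that there is no pole.

Let $z$ be a general point of a component $Z$ of $Z_\tau$, and let $\eps$ be an adapted frame near $z$. Away from $Z$, the frame $\eps g(\phi^{-1})$ lies in $\CE$. Sections of $\omega^{\kappa+\lambda}$ are invariant under $g(t)$. So \eqref{eq:MS}, \eqref{eq:equiv} and Proposition \ref{prop:root} give
\begin{equation}\label{eq:polar}
(\CD^\lambda_\kappa f)(\eps)=(\Delta^\lambda f)\big(\eps g(\phi^{-1})\big)=\sum_{i=0}^{d_\tau}\phi^{-i}\,(w_if)(\eps),
\end{equation}
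where the functions $(w_if)(\eps)$ are regular. Suppose that $\CD^\lambda_\kappa f$ had a pole of order $d>d_\tau$ along $Z$. Then $h_\tau^d\CD^\lambda_\kappa f$ would be regular and nonzero on $\CP_z$. By \eqref{eq:polar} and Lemma \ref{lem:frame}, it would vanish on the dense subset $\Omega_z$. This contradiction proves the existence of $\Theta^\lambda_\kappa$.

The first bound on $d_\tau$ follows from Proposition \ref{prop:formula}, since $|\bm|\le2\sum\hat m_i$. In case (A) it implies the second.

For the second bound in case (C), recall that $Y\mapsto Y^p-Y^{[p]}$ is a $p$-linear $G$-equivariant map from $\fg$ to the centre of $U(\fg)$. The image of $\fp$ kills $M$, and $g(t)$ acts trivially on $\fg/\fp$. So the $x_{ij}^p$ commute with $g(t)$ on $M$. It is therefore enough to bound the degree of $g(t)(x^\nu\otimes v)$ when all exponents in $x^\nu$ are less than $p$. By Proposition \ref{prop:root}, $g(t)(x_{11}^n\otimes v)$ has degree at most $n$. The conjugates of $x_{12},\dots,x_{1r}$ by $g(t)$ are linear in $t$, and the remaining variables commute with $g(t)$. So the degree is at most $r(p-1)$. \qed

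\section{Optimality of the exponents}\label{sec:opt}

Let $Z$ be an irreducible component of $Z_\tau$. Define the order of the pole by
\[
\pol_Z\CD^\lambda_\kappa=\max_f\big(-\ord_Z\CD^\lambda_\kappa f\big)\in\ZZ\cup\{-\infty\},
\]
where $f$ runs over the sections of $\omega^\kappa$ regular at the generic point of $Z$.

When $a_{\tau'}=b_{\tau'}=r$ for all $\tau'$, we can reduce $\lambda$ by carrying. If $n_{\tau',r}\ge p$, subtract $p$ from it and add $1$ to $n_{\sigma\tau',r}$. Call this a \emph{carry into} the place of $\sigma\tau'$. After finitely many carries we reach a weight $\lambda^\circ$ with all $n_{\tau',r}<p$.

\begin{thm}\label{thm:opt}\leavevmode
\begin{enumerate}
\item If $l_{\tau',s_{\tau'}}<p$ for all $\tau'$, then $\pol_Z\CD^\lambda_\kappa=d_\tau(\kappa,\lambda)$ for every $\kappa$.
\item Suppose that $a_{\tau'}=b_{\tau'}$ for all $\tau'$. For all $\kappa$ and $\lambda$ we have $\pol_Z\CD^\lambda_\kappa=d_\tau(\kappa,\lambda^\circ)-2N_\tau$, where $N_\tau$ is the number of carries into $\tau$.
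\item In case (A), if all $n_{\tau',i}<p$, then $\max_\kappa\pol_Z\CD^\lambda_\kappa=l_{\tau,1}+l_{\tau,2}$.
\item We have $\max_{\kappa,\lambda}\pol_Z\CD^\lambda_\kappa=d_\tau^{\max}$.
\end{enumerate}
\end{thm}

The proof rests on the following criterion, in which elements of $M$ are viewed as $V$-valued polynomials on $\Spec R$.

\subsection{A nonvanishing criterion}

\begin{prop}\label{prop:crit}
Let $z\in Z$ be general and let $w\in M$. Suppose that $(wf)(\eps)=0$ for every adapted frame $\eps$ at $z$ and every germ $f$ of $\omega^\kappa$ at $z$. Then $w$ and all its iterated partial derivatives vanish at each point $(T_{\tau'})$ such that $T_{\tau'}$ has rank less than $s_{\tau'}$ for all $\tau'$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rank}, we can fix an adapted frame $\eps$ at $z$ in which each vector lies in $\Hm$, $H^0$ or $\Het$. At the place $\tau$, the vectors $u_1$ and $u_{\bar1}$ then lie in $H^0$. Put
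\[
K=\{w'\in M:(w'f)(\eps)=0\text{ for all }f\}.
\]
By \eqref{eq:psi}, $K$ contains $(x^p-\psi(x))M$ for each variable $x$.

\emph{Step 1. Small exponents.} Let $M^<$ be the sum of the spaces $x^\nu\otimes V$ with all exponents less than $p$. We claim that $K\cap M^<=0$. Let $w'\in M^<$ have a nonzero term $x^\nu\otimes v'$ of maximal total degree. Choose local coordinates $\zeta$ on $X$, centred at $z$ and dual at $\eps$ to the variables. Choose $f$ with $(v'f)(\eps)\ne0$. Then $(w'(\zeta^\nu f))(\eps)=\nu!\,(v'f)(\eps)\ne0$.

\emph{Step 2. A grading.} Consider the diagonal cocharacter of $J$ with weight $-1$ on the $u_i$ in $H^0$, weight $1$ on the $u_{\bar j}$ in $H^0$, and weight $0$ on the other basis vectors. It grades $\fg$ and $M$. The degree of $x_{ij}$ is the number of vectors among $u_i,u_{\bar j}$ that lie in $H^0$. So the grading of $M$ is bounded below. The variables of degree $0$ span the space $\fc\subset\fg$ of maps from $\Hm$ to $\Het$.

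Since $\Fr$ and $\Ve$ preserve the three summands, $\psi(\fc)\subset\fc$, and $\psi(x)$ has no component of degree greater than $\deg x$. So the top homogeneous part of $x^p-\psi(x)$ is
\[
\varrho_x=x^p\quad(\deg x>0),\qquad\varrho_x=x^p-\psi(x)\quad(\deg x=0).
\]
These elements lie in $R$. Let $I$ be the ideal that they generate. Each $\varrho_x$ is $x^p$ plus a linear form, so $M=M^<\oplus IM$ as graded spaces.

We claim that every homogeneous $w'\in K$ lies in $IM$. Write $w'=w''+\sum\varrho_xw_x$, with $w''\in M^<$ and all terms homogeneous of the same degree. Modulo $K$, each $\varrho_xw_x$ is congruent to terms of lower degree. Repeating the argument on these terms, we find that $w'$ is congruent to $w''$ plus terms of lower degree in $M^<$. By Step 1, $w''=0$.

\emph{Step 3. A zero of $I$ of maximal rank.} View $\fc^\vee$ as the subspace of $\Spec R$ on which the variables of positive degree vanish. By Lang's theorem, there are bases $(y_{\tau',i})$ of the spaces $\Het_{\tau'}$ with $\Fr y_{\tau',i}^{(p)}=y_{\sigma\tau',i}$. The maps
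\[
c_{\tau',ij}=\langle y_{\tau'^*,i},\cdot\,\rangle\,y_{\tau',j}+\langle y_{\tau',j},\cdot\,\rangle\,y_{\tau'^*,i}
\]
form a basis of $\fc$, apart from the repetitions $c_{\tau',ij}=c_{\tau'^*,ji}$. Since $\Fr$ and $\Ve$ are adjoint, $\psi(c_{\tau',ij})=\pm c_{\sigma\tau',ij}$, with the sign of \eqref{eq:psi}. Choose $\alpha\in\FF$ with $\alpha^{p-1}$ equal to this sign. Define $T\in\fc^\vee$ by $T(c_{\tau',ii})=\alpha$ and $T(c_{\tau',ij})=0$ for $i\ne j$. Then $I$ vanishes at $T$, and $T_{\tau'}$ has the maximal rank $\rho_{\tau'}=\min(\dim\Hm_{\tau'},\dim\Het_{\tau'})$.

\emph{Step 4. Moving the frame.} Let $J'\subset J$ be the stabilizer of the subspace $\langle u_1,u_{\bar2},\dots,u_{\bar b}\rangle$ at $\tau$. The frames $\eps g$ with $g\in J'$ are adapted. By \eqref{eq:equiv}, the span $M'$ of $J'w$ lies in $K$. It is graded, because $J'$ contains the diagonal torus. By Step 2, $M'\subset IM$.

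Let $I_0$ be the ideal generated by the $x^p$ with $\deg x>0$. Elements of $M/I_0M$ are vector-valued polynomials on $\fc^\vee$, and those coming from $M'$ vanish at $T$. The subgroup of $J'$ that changes the bases of $\Hm$ and $\Het$ preserves $I_0$ and $M'$. By Step 3, the orbit of $T$ under this subgroup is dense in $\fc^\vee$. Hence $M'\subset I_0M$.

Partial derivatives preserve $I_0M$. So all derivatives of elements of $M'$ vanish on $\fc^\vee$, and all derivatives of $w$ vanish on $J'\fc^\vee$. A general matrix of rank $\rho_{\tau'}$ has an invertible submatrix of that size among the entries of degree $0$, which can be taken principal in case (C). At the place $\tau$, this submatrix avoids the first row and column. The row and column operations that use it to clear all other entries therefore belong to $J'$. So $J'\fc^\vee$ is dense in the set of points with ranks at most $\rho_{\tau'}$. Finally, $\rho_{\tau'}\ge s_{\tau'}-1$ by Lemma \ref{lem:rank}.
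\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
Put $d=d_\tau(\kappa,\lambda)$. By \eqref{eq:polar}, the order of the pole is $d$ as soon as $(w_df)(\eps)\ne0$ for some $f$ and some adapted frame $\eps$ at $z$. By Proposition \ref{prop:crit}, it suffices to find a derivative of $w_d$ that is nonzero at a point with ranks less than $s_{\tau'}$.

(1) Call $x_{\tau',ij}$ a \emph{far} variable if $i,j\ge s_{\tau'}$. In case (C) we have $s_{\tau'}=r$, so the only far variable at each place is $x_{rr}$. In both cases, a far variable occurs only in the minors $\Delta_i,\Delta_i'$ with $i\ge s_{\tau'}$, and with degree at most one in each. By Proposition \ref{prop:root}, the nonzero polynomial $w_d$ has degree at most $l_{\tau',s_{\tau'}}<p$ in each far variable.

Give general values to the other variables. Then $w_d$ remains nonzero, and the leading minors of size $s_{\tau'}-1$ are invertible. So the far variables have values for which each matrix has rank $s_{\tau'}-1$. By Taylor's formula, a nonzero polynomial of degree less than $p$ in each variable has a nonzero derivative at every point. This proves (1).

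(2) Here $U=\ker\Ve=\im\Fr$. Fix a place $\tau'$. Let $A$ and $A'$ be the matrices of $\Ve:\omega_{\sigma\tau'}\to\omega_{\tau'}^{(p)}$ and $\Fr:U_{\tau'}^{(p)}\to U_{\sigma\tau'}$, viewed as functions on $\CE$. They are killed by $\fu$: indeed $\Fr$ and $\Ve$ are horizontal, and for $x\in\fu$ we have $\nabla_xu_i\in U$ and $\nabla_xu_{\bar j}=0$. By \eqref{eq:psi}, there is an identity of matrices of vector fields on $\CE$,
\[
(x_{\tau',ij}^p)=\pm A\,(x_{\sigma\tau',ij})\,{}^tA' .
\]
If $\sigma\tau'\notin\Sigma$, we use here the dual frame and the transposed matrix of variables. Taking determinants gives
\[
\Delta_{\tau',r}^p=\pm h_{\sigma\tau'}h_{\sigma\tau'^*}\Delta_{\sigma\tau',r}.
\]
So each carry into a place extracts from $\CD^\lambda_\kappa$ a factor whose divisor is twice the divisor of that place. Now apply (1) to $\lambda^\circ$ and use Proposition \ref{prop:div}.

(3) Choose $\kappa$ with $k_\tau\equiv1\pmod p$ and with all consecutive differences at $\tau$ and $\tau^*$ at least $p$. Take $m=m^*=(n_2,\dots,n_r)$, so that $\bm$ is bounded and $|\bm|=2l_2$. Consider $Q_{n_1}(k_\tau-2l_2)$. Its terms with $j\ne(n_1,0,\dots,0)$ have degree less than $2l_2$ in the variables $x_{1i},x_{i1}$ with $i\ge2$, so $\partial^{\bm}$ kills them. Since $\gamma_1(k_\tau-2l_2)\equiv n_1$, we obtain
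\begin{equation}\label{eq:top}
\partial^{\bm}Q_{n_1}(k_\tau-2l_2)\equiv n_1!\;\partial^{\bm}\prod_{i\ge2}\Delta_i^{n_i}.
\end{equation}
Choose a monomial order in which the leading term of each minor is its antidiagonal. The antidiagonals of the $\Delta_i$ are disjoint. So the leading monomial of $\prod_{i\ge2}\Delta_i^{n_i}$ has all exponents less than $p$, and it contains $x_{1i}^{n_i}x_{i1}^{n_i}$. Hence \eqref{eq:top} contains a monomial with all exponents less than $p$. The same holds for the factors of $\Delta^\lambda$ at the other places. Together with the upper bound, this shows that $d=n_1+2l_2=l_1+l_2$, and that $w_d$ has a nonzero derivative at the origin.

(4) In case (A), apply (3) with $n_{\tau,i}=p-1$ for all $i$. In case (C), let $\lambda$ be supported at $\tau$, with $n_1=p-1$ and $n_i=(p-1)/2$ for $i\ge2$. Choose $\kappa$ as in (3), and take $m_i=p-1$. Then $|\bm|=2l_2$, and \eqref{eq:top} holds for the same reason. On the slice, the coefficient of $\prod_{i\ge2}x_{1i}^{p-1}$ in $\prod_{i\ge2}\Delta_i^{n_i}$ is $\pm1$. So \eqref{eq:top} is nonzero, and $d=n_1+2l_2=r(p-1)$. Part (1) now applies. \qed

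\begin{rmk}
The order of the pole is attained by global forms, after increasing $\kappa$ by a parallel scalar weight divisible by $p$. This does not change $d_\tau$. Indeed, let $f$ be a local section attaining the order. Since $\det\omega$ is ample, some power of it has a section $\varphi$, not vanishing on $Z$, such that $\varphi^pf$ extends to $X$. We have $\CD^\lambda(\varphi^pf)=\varphi^p\CD^\lambda f$.
\end{rmk}

\begin{rmk}\label{rmk:fail}
Part (2) shows that the conclusion of (1) fails already for $\CD^p$ on a modular curve. It can also fail in another way. Suppose that $r_{\sigma\tau}=0$ and that $\kappa$ is scalar at $\sigma\tau$ and $\sigma\tau^*$. By \eqref{eq:psi}, the vector fields $x_{\tau,ij}^p$ are vertical, with nilpotent values in $\mathfrak{gl}(H_{\sigma\tau})$. So they kill the sections of $\omega^\kappa$, and $\CD^\lambda_\kappa=0$ whenever some $n_{\tau,i}\ge p$. Thus no formula involving only the data at $\tau$ can give the order for all $\lambda$.
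\end{rmk}

\section{Application to mod $p$ Galois representations}\label{sec:gal}

Let $\chi$ be the mod $p$ cyclotomic character, and let $\hat\nu$ be the cocharacter dual to the similitude factor $\nu$. As in \cite[\S2.5]{EM}, a Galois representation is \emph{attached} to a Hecke eigenform if its Frobenius classes at the good primes are the Satake parameters of the form.

\begin{cor}
Let $f$ be a mod $p$ Hecke eigenform of any weight $\kappa$, and let $\lambda$ be a symmetric weight with $\CD^\lambda_\kappa f\ne0$. Then $\Theta^\lambda_\kappa f$ is a Hecke eigenform of weight
\[
\kappa+\lambda+\sum_\tau d_\tau(\kappa,\lambda)\,\kappa(h_\tau).
\]
If $\rho$ is attached to $f$, then $(\hat\nu^{|\lambda|/2}\circ\chi)\otimes\rho$ is attached to $\Theta^\lambda_\kappa f$.
\end{cor}

\begin{proof}
Let $T_\varphi$ be the Hecke correspondence of an isogeny $\varphi$ of degree prime to $p$. By \cite[\S7.1]{EM}, we have $T_\varphi\circ\CD^\lambda_\kappa=\nu(\varphi)^{|\lambda|/2}\CD^\lambda_\kappa\circ T_\varphi$ over $S$, for all weights. The sections $h_\tau$ are built from $\Fr$ and $\Ve$ alone, so they are compatible with such isogenies. Since $S$ is dense, $\Theta^\lambda_\kappa$ satisfies the same relation over $X$. This relation multiplies the Satake parameters by the values of $\hat\nu^{|\lambda|/2}\circ\chi$, as in \cite[\S7.2]{EM}.
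\end{proof}

The corresponding statement in \cite[\S7.2]{EM} requires good weights, and its contribution from Hasse invariants grows linearly with $\lambda$. Here that contribution is bounded in terms of $p$ and the Shimura datum.

\end{document}
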